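# Shortest digital dynamical decoupling for general decoherence: the exact Pauli exponent, and quasi-polynomial sequences beyond it

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading asymptotic cost of digital dynamical decoupling with Pauli pulses. Cancelling an arbitrary coupling to a quantum bath through order $\alpha$ takes $\exp[(1+o(1))\sqrt{\tfrac12\alpha\ln\alpha}\,]$ time slots, compared with about $2^{3\alpha/2}$ for optimal Walsh sequences. The constant in the exponent is exact. It is the same for pure dephasing of one qubit as for general decoherence of any fixed number of qubits. The lower bound comes from a parity obstruction, which the clock alone does not impose: with a fixed finite set of single-qubit rotations added to the Pauli pulses, $\alpha^{O(\ln\alpha)}$ slots of the same grid suffice. Both constructions cancel the terms nonlinear in the coupling as well as the linear ones. We also bound the resulting error at a fixed clock period.

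---

Dynamical decoupling (DD) protects a quantum system by applying pulses that average away its coupling to a bath [1]. If pulse times may be arbitrary real numbers, a high cancellation order $\alpha$ is inexpensive. Uhrig DD needs $O(\alpha)$ pulses for dephasing [2], and quadratic DD needs $O(\alpha^2)$ for general qubit noise [3]. Kim and Marvian recently showed that $O(\alpha)$ pulses remove the terms linear in a general coupling [4]. In *digital* DD, every pulse must fall on a tick of a clock, as sequencing hardware requires [5].

Known digital sequences are much longer. Concatenated DD (CDD) uses $4^\alpha$ time slots [6]. Building on concatenated projections [7], Qi, Dowling and Viola [8] found the best sequences in the Walsh family (OWDD), which use $2^{\lceil3\alpha/2\rceil}$ slots. Even the part of the problem that is linear in the coupling requires a polynomial with coefficients $\pm1$ and a zero of order $\alpha$ at $1$. Boyd proved a superpolynomial lower bound on the length of such polynomials [9]. The published upper bounds that we know of are exponential; see Ref. [10].

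Here we optimize over *all* digital Pauli sequences and find the exact leading term of the logarithm of the slot number. The lower bound is Boyd's argument. Our main result is that it can be attained, including its constant, while all nonlinear and noncommuting error terms are cancelled as well. We then show that a larger, but still finite, pulse set reduces the cost to a quasi-polynomial. Table I compares the results.

| Scheme | Pulses | $\ln N_T$ at order $\alpha$ |
|---|---|---|
| CDD [6] | Pauli | $2\alpha\ln2$ |
| OWDD [8] | Pauli | $\lceil 3\alpha/2\rceil\ln 2$ |
| Theorem 1 (optimal) | Pauli | $(1+o(1))\sqrt{\tfrac12\alpha\ln\alpha}$ |
| Theorem 2 | fixed finite set | $O(\ln^2\alpha)$ |

*Table I. Number $N_T$ of time slots for general decoherence of a qubit.*

*Control-theoretic setting.*—The system consists of $\nu$ qubits, and $\nu=1$ is the setting of Ref. [8]. The number $\nu$ is fixed, and implied constants may depend on it. The joint system-bath Hamiltonian $H$ is bounded, time independent and otherwise arbitrary. Pulses are ideal and instantaneous, act only on the system, and occur at multiples of $\tau_0$.

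A sequence with $N_T$ slots lasts $T=N_T\tau_0$. It is specified by its toggling frames $V_j$, and its propagator is

$$
U=\prod_{j=0}^{N_T-1}V_j^\dagger e^{-i\tau_0H}V_j . \tag{1}
$$

Factors are numbered from the left. The pulse between adjacent slots is $V_jV_{j+1}^\dagger$, so there are at most $N_T+1$ pulses, counting those at the two ends.

Let $G$ be the group of the $4^\nu$ Pauli strings modulo phases, with identity $I$. A *Pauli sequence* has all $V_j\in G$. The twirl $\bar A=|G|^{-1}\sum_g g^\dagger Ag$ is the pure-bath part of an operator $A$. A sequence has cancellation order (CO) at least $\alpha$ if

$$
U-\bar U=O(\tau_0^{\alpha+1})\quad\text{for every }H. \tag{2}
$$

A series is pure-bath through a given order exactly when its logarithm is. Hence Eq. (2) agrees with the definition through the error per gate used in Ref. [8]. Let $N^*(\alpha)$ be the least $N_T$ of a Pauli sequence satisfying Eq. (2).

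*Balanced tilings.*—Both of our constructions arrange blocks according to one combinatorial scheme. Fix an integer $m\ge2$. A *tile* is an interval of integers with a color $g\in G$. A tile with left end $i$ and color $g$ is assigned the symbol $x^i[g]$. The *profile* of a set of tiles is the sum of their symbols, taken modulo the relations

$$
(x-1)^m=0,\qquad \sum_{g\in G}[g]=0 .
$$

Thus the profile vanishes when all colors have the same first $m$ moments.

**Tiling lemma.** *For every integer $\lambda\ge1$ there are $n\le(\lambda m)^{O(1)}$, an integer $\kappa\ge5^\nu$, a set $\Delta\subset[0,n)$, and a partition of $[0,n)$ into "short" tiles of length $1$ and "long" tiles of length $\lambda$, with these properties.*

*(i) The short tiles together have profile $\sum_{\delta\in\Delta}c_\delta x^\delta[I]$, with integers $|c_\delta|\le\kappa$.*

*(ii) The long tiles are divided into groups called absorbers. There are $2\kappa$ absorbers of each type $(\delta,h)\in\Delta\times G$, and each of these has profile $-x^\delta[h]$.*

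The proof is in Sec. I of the Supplementary Material. The short tiles are almost balanced, and the absorbers are reserved to remove the remaining imbalance. Reserving such structures in advance is the idea of the absorbing method in combinatorics [11].

*Optimal Pauli DD.*—Write $R(m)=\sqrt{\tfrac12m\ln m}$.

**Theorem 1.** *For every fixed $\nu\ge1$,*

$$
\ln N^*(\alpha)=(1+o(1))\,R(\alpha)\qquad(\alpha\to\infty).
$$

For the lower bound we follow Boyd [9]. Couple one system qubit to a bath qubit through $H=\frac12 I\otimes\sigma_z+J\sigma_z\otimes\sigma_x$. Let $s_j=\pm1$ be the signs of the toggled coupling in the $N=N_T$ slots, in time order, and put $P(x)=\sum_js_jx^j$. In the interaction picture, the term linear in $J$ has a matrix element proportional to $(e^{i\tau_0}-1)P(e^{i\tau_0})$. Equation (2) holds for all $J$, so $(x-1)^\alpha$ divides $P$.

Let $p$ be the least prime not dividing $N$, and let $\zeta=e^{2\pi i/p}$. If $P(\zeta)$ vanished, the sums of the $s_j$ over the $p$ residue classes would all be equal. This is impossible, because classes of both odd and even size occur. Therefore $\prod_{a=1}^{p-1}P(\zeta^a)$ is a nonzero integer. It is divisible by $\prod_a(1-\zeta^a)^\alpha=p^\alpha$, and its modulus is at most $N^{p-1}$. Every prime below $p$ divides $N$, so

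$$
\ln N\ge\max\Big\{\frac{\alpha\ln p}{p-1},\ \sum_{\text{primes }p'<p}\ln p'\Big\}.
$$

If $p\le R(\alpha)$, the first entry is at least $(1-o(1))R(\alpha)$. Otherwise the second is, by the prime number theorem.

For the upper bound we treat sequences as words in letters $t_g$, $g\in G$, and their inverses. A word is *positive* if it contains no inverses. Only positive words can be implemented. We write $|w|$ for the exponent sum of $w$, which is its length if $w$ is positive.

Words are evaluated in the algebra $\mathcal A$ of rational polynomials in the noncommuting variables $t_g-1$, with all monomials of degree at least $m$ set to zero. The group $G$ acts by $h(t_g)=t_{hg}$. Let $\mathcal J$ be the ideal generated by the differences $t_g-t_h$. A word $w$ is *$r$-symmetric* if $g(w)-w\in\mathcal J^r$ for all $g$. The central step is the following statement, proved in Sec. II of the Supplementary Material.

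**Proposition.** *For every fixed $r$ there is an $r$-symmetric positive word of length at most $\exp[(1+o(1))R(m)]$, as $m\to\infty$.*

The leading exponent does not depend on $r$, and this is what makes the constant in Theorem 1 exact. Take a Pauli sequence with $U-\bar U=O(\tau_0^k)$, where $k=\lceil m/r\rceil$ and $r\ge2$. The substitution $t_g\mapsto g^\dagger Ug$ maps $\mathcal A$ homomorphically to operator series modulo $\tau_0^m$. It turns the action of $G$ into conjugation. It sends $\mathcal J$ into $O(\tau_0^k)$, and hence $\mathcal J^r$ to zero. The word of the Proposition therefore becomes a Pauli sequence with CO at least $m-1$, and

$$
\ln N^*(m-1)\le(1+o(1))R(m)+\ln N^*(\lceil m/r\rceil-1).
$$

Each $N^*(\alpha)$ is finite, for instance by CDD, and $R(\lceil m/r\rceil)/R(m)\to r^{-1/2}$. Iterating the inequality gives

$$
\limsup_{\alpha\to\infty}\frac{\ln N^*(\alpha)}{R(\alpha)}\le\frac1{1-r^{-1/2}} .
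$$

Letting $r\to\infty$ proves Theorem 1.

Within the Walsh family, passing from dephasing to general decoherence multiplies $\ln N_T$ by $3/2$ [8]. Our lower bound used only dephasing of one qubit. At the true optimum, further noise axes and further qubits thus cost nothing at leading order.

*Digital DD beyond Pauli pulses.*—The lower bound rests on a parity argument. It can be avoided by combining the Pauli cycle with a first-order decoupling cycle of odd length.

**Theorem 2.** *For every fixed $\nu$ there is a finite set of pulses, each a tensor product of single-qubit rotations, with which every CO $\alpha\ge2$ is reached in $N_T\le\alpha^{O(\ln\alpha)}$ slots.*

To prove this, let $\rho(V)$ be the map $A\mapsto V^\dagger AV$ on traceless system operators. Then $\sum_{g\in G}\rho(g)=0$. With $\omega=e^{2\pi i/5}$, define the unitaries

$$
W_l=\frac1{\sqrt2}\begin{pmatrix}\omega^l&\omega^{2l}\\-\omega^{-2l}&\omega^{-l}\end{pmatrix},\qquad l=0,\dots,4 .
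$$

The four entries are orthogonal as functions of $l$, so $\sum_lW_l^\dagger AW_l=\frac52(\operatorname{tr}A)\,I$. The set $\mathcal W$ of their $5^\nu$ tensor products therefore satisfies $\sum_{W\in\mathcal W}\rho(W)=0$.

Put $m=\alpha+1$. We first find $n=m^{O(1)}$ frames in the finite set $\mathcal V=G\cup G\mathcal W$ such that

$$
\sum_{i=0}^{n-1}x^i\rho(V_i)\equiv0\pmod{(x-1)^m}. \tag{3}
$$

Apply the tiling lemma with $\lambda=1$. Give a short tile of color $g$ the frame $g$. The short tiles then contribute $\sum_\delta c_\delta x^\delta\rho(I)$ to Eq. (3). Assign to each absorber a unitary $V\in G\cup\mathcal W$. If the absorber has type $(\delta,h)$, give its tiles of color $g$ the frame $ghV$. It then contributes $-x^\delta\rho(V)$.

For each $\delta$ we must therefore choose $2\kappa|G|$ unitaries with $\sum\rho(V)=c_\delta\rho(I)$. If $c_\delta\ge0$, take $c_\delta$ identities. If $c_\delta<0$, take $|c_\delta|$ copies of each nonidentity Pauli string. At least $\kappa|G|\ge20^\nu$ choices remain. Since $4^\nu$ and $5^\nu$ are coprime, these can be filled with complete copies of $G$ and of $\mathcal W$, which contribute zero. This proves Eq. (3).

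Now append the reversed list, and multiply every frame on the right by $V_0^\dagger$. Equation (3) is preserved, with $n$ doubled, and the first and last frames become $I$.

Suppose a sequence has $U=(1+\epsilon)\bar U$ with $\epsilon=O(\tau_0^k)$. Then $\bar\epsilon=0$, so $\epsilon$ is traceless on the system. Let $x$ act as conjugation by the pure-bath series $\bar U$. It commutes with every $\rho(V)$, and $x-1=O(\tau_0)$. Concatenation gives

$$
\prod_iV_i^\dagger UV_i=\Big(1+\sum_ix^i\rho(V_i)\epsilon\Big)\bar U^n+O(\tau_0^{2k})
=\bar U^n+O(\tau_0^{\min(2k,m)}).
$$

A single slot has $k=1$. After $\lceil\log_2m\rceil$ levels we have CO at least $\alpha$, with $n^{\lceil\log_2m\rceil}=\alpha^{O(\ln\alpha)}$ slots. At every level the blocks begin and end in the frame $I$. Concatenation leaves the pulses inside a block unchanged and inserts $V_iV_{i+1}^\dagger$ between blocks. All pulses therefore lie in the finite set $\mathcal V\mathcal V^\dagger$, up to phases. This proves Theorem 2.

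*Performance analysis.*—If the CO is at least $\alpha$, the Dyson terms through order $\alpha$ act only on the bath. The remainder of a unitary Dyson series has norm at most $(\|H\|T)^{\alpha+1}/(\alpha+1)!$, and twirling does not increase norms. Hence

$$
\|U-\bar U\|\le\frac{2\,(N_T\|H\|\tau_0)^{\alpha+1}}{(\alpha+1)!}. \tag{4}
$$

This holds whatever the relative strength of the coupling and the bath dynamics.

Suppose the clock is fast, so that $\Lambda=\ln(1/\|H\|\tau_0)$ is large. For OWDD, optimizing Eq. (4) over $\alpha$ gives $e^{-\Theta(\Lambda^2)}$. For our sequences, choose the largest $\alpha$ with $N_T\le e^{\Lambda/2}$, so that the error is at most $e^{-\alpha\Lambda/2}$. For some $c>0$, Theorems 1 and 2 then give, respectively,

$$
\|U-\bar U\|\le\exp(-c\Lambda^3/\ln\Lambda)\qquad\text{and}\qquad\|U-\bar U\|\le\exp(-e^{c\sqrt\Lambda}).
$$

These results are asymptotic. The subleading factors are large, and we claim no gain over OWDD at the orders $\alpha\le4$ tabulated in Ref. [8]. Our upper bounds apply to both slots and pulses, while the lower bound concerns slots. It remains open whether the cost in Theorem 2 can be made polynomial, and how these sequences respond to pulse errors.

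---

# Supplementary Material

Congruences between polynomials are modulo $(x-1)^m$ unless stated otherwise. For a finite set $S$ of integers, put $S(x)=\sum_{s\in S}x^s$. We write $\|f\|_1$ for the sum of the absolute values of the coefficients of $f$.

## I. Construction of balanced tilings

### A. Sets with equal moments

We begin with a form of the standard pigeonhole argument for the Prouhet–Tarry–Escott problem; compare Ref. [12].

**Lemma 1.** *Let $Q\in\mathbb Z[x]$ be monic of degree $D$, with all roots on the unit circle and $Q(1)=0$. Put $q=\lfloor3D^2\log_2(2n)\rfloor+1$.*

*(a) Any $q^s$ distinct integers in $[0,n)$ contain $2^s$ disjoint nonempty subsets $S$ whose polynomials $S(x)$ are congruent modulo $Q$.*

*(b) There is a set $\Delta\subset[0,n)$ with $|\Delta|<q$ such that each $x^i$, $0\le i<n$, is congruent modulo $Q$ to a combination of the $x^\delta$, $\delta\in\Delta$, with coefficients $0,\pm1$.*

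*Proof.* The coefficients of the quotient of $x^i$ by $Q$ are complete symmetric functions of the roots, and have modulus at most $n^D$. Also $\|Q\|_1\le2^D$. For $S\subset[0,n)$, the remainder of $S(x)$ therefore has coefficients of modulus at most $n(2n)^D$. So at most $(2n)^{3D^2}<2^q$ different remainders occur.

Given $q$ disjoint nonempty subsets of $[0,n)$, two different subcollections must then have congruent unions. Removing their common members makes them disjoint. Evaluating at $x=1$ shows that neither becomes empty.

Part (a) follows by induction from the trivial case $s=0$. Split $q^{s+1}$ integers into $q$ equal groups, and find congruent sets $S_{l,1},\dots,S_{l,2^s}$ in group $l$. Apply the preceding paragraph to the sets $S_{l,1}$, obtaining index sets $E$ and $E'$. The $2^{s+1}$ sets $\bigcup_{l\in E}S_{l,k}$ and $\bigcup_{l\in E'}S_{l,k}$ are as required.

For (b), let $\Delta$ be a maximal set without two disjoint nonempty congruent subsets. Part (a) gives $|\Delta|<q$. Adjoining any $i\notin\Delta$ creates a congruence that involves $x^i$. ∎

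Call disjoint nonempty sets $(S_g)_{g\in G}$ a *balanced family* if the $S_g(x)$ are congruent modulo $(x-1)^m$. Equivalently, their power sums of degree below $m$ agree. This property is preserved by the maps $s\mapsto\delta+ds$ with $d\neq0$.

By Lemma 1(a) with $s=2\nu$, a balanced family exists inside $[0,\ell)$ for some $\ell=m^{O(1)}$. After shifting and relabelling we may assume $0\in S_I$. **This family $(S_g)$ and this $\ell$ are fixed from now on.**

### B. Proof of the tiling lemma

Take $q$ and $\Delta$ from Lemma 1 with $Q=(x-1)^m$, and put $\kappa=q^{2\nu}\ge5^\nu$.

An absorber of type $(\delta,h)$ has a long tile of color $hg$ with left end $\delta+ds$, for every $g\in G$ and every $s\in S_g\setminus\{0\}$. This is a balanced family with the point $\delta$ of color $h$ removed. Its profile is therefore $-x^\delta[h]$.

We choose $d$ for one absorber at a time. We require $\lambda\le|d|\le n/(4\ell)$, with $d>0$ if $\delta\le n/2$ and $d<0$ otherwise. The tiles of the absorber are then disjoint and lie in $[0,n)$. There are at most $L=2\kappa q|G|\ell$ long tiles in total. For each $s$, a tile placed earlier excludes fewer than $2\lambda$ values of $d$. Hence all absorbers can be placed without overlap if

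$$
\frac n{4\ell}>\lambda+2\lambda\ell L .
$$

Since $L$ is bounded by a polynomial in $m$ and $\ln n$, this holds for some $n\le(\lambda m)^{O(1)}$.

Fill the remaining positions with short tiles. While at least $\kappa$ of them are uncolored, Lemma 1(a) supplies a balanced family among these, which we color accordingly. Each such family has profile zero. Give the color $I$ to the fewer than $\kappa$ tiles left over. Expanding their monomials by Lemma 1(b) gives property (i). ∎

## II. Construction of symmetric words

We prove the Proposition by raising the symmetry of a word one order at a time. At each order the error is written as a product of commutators, as in the Solovay–Kitaev method [13]. This correction contains inverses, so it is then implemented as an exchange of two positive words inside the absorbers. The factor $e^{(1+o(1))R(m)}$ is paid only once, and each further order costs $e^{O(\ln^3m)}$.

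Throughout this section $r$ is fixed and $m$ is large. Implied constants may depend on $r$.

### A. Error calculus

Put $t=t_I$, $X=\log t$ and $Y_g=\log(t_gt^{-1})$, so that $Y_I=0$. The linear parts of $X$ and the $Y_g$, $g\ne I$, form a basis of the span of the variables $t_g-1$. Thus $\mathcal A$ is also the truncated free algebra on $X$ and these $Y_g$. It is graded by the number of factors $Y$, and $\mathcal J^j$ is spanned by the monomials with at least $j$ such factors.

Let $x$ act on $\mathcal A$ as conjugation by $t$. Since $x-1$ raises the degree, $(x-1)^m=0$. A positive word can be written as

$$
t_{g_0}t_{g_1}\cdots t_{g_{N-1}}=\Big[\prod_{i=0}^{N-1}\exp(x^iY_{g_i})\Big]\,t^N. \tag{S1}
$$

Every word $w$ equals $t^{|w|}$ modulo $\mathcal J$. On $\mathcal J^j/\mathcal J^{j+1}$, conjugation by $w$ therefore acts as $x^{|w|}$. In particular, $x$ commutes with $G$ on this quotient.

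For a $j$-symmetric word $w$, let $\bar w=|G|^{-1}\sum_gg(w)$. Its *error at order $j$* is

$$
\epsilon(w)=w\bar w^{-1}-1\in\mathcal J^j/\mathcal J^{j+1}.
$$

The error vanishes exactly when $w$ is $(j+1)$-symmetric. For $j$-symmetric words,

$$
\epsilon(g(w))=g\epsilon(w),\qquad\sum_gg\epsilon(w)=0,\qquad\epsilon(ww')=\epsilon(w)+x^{|w|}\epsilon(w'). \tag{S2}
$$

The first two identities follow from the invariance of $\bar w$. For the third, note that $ww'=[1+\epsilon(w)+x^{|w|}\epsilon(w')]\bar w\bar w'$ modulo $\mathcal J^{j+1}$, and that the $G$-average of the right side is $\bar w\bar w'$ to the same accuracy.

### B. A short congruence

The next lemma lets us divide errors by a constant without making the corrections long. Its first step uses the cosine-polynomial and random-rounding method developed for Erdős–Szekeres products [14].

**Lemma 2.** *Fix an integer $C\ge2$. There is a positive integer $N_0\le e^{(1+o(1))R(m)}$ such that, for every positive multiple $N$ of $N_0$,*

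$$
x^N-1\equiv C\,F_N(x),\qquad F_N\in\mathbb Z[x],\qquad\deg F_N,\ \|F_N\|_1\le Nm^{O(1)}.
$$

*Proof.* Put $R=\lceil R(m)\rceil$, $\mu=2(m+R)/(R-1)$ and $\mu_a=\mu(1-a/R)$ for $1\le a\le R$. Then $\sum_a\mu_a=m+R$. Positivity of the Fejér kernel gives $\sum_a\mu_a\cos a\varphi\ge-\mu/2$.

Round each $\mu_a$ independently to an adjacent integer $k_a$ with mean $\mu_a$. By Hoeffding's inequality, $|\sum_a(k_a-\mu_a)\cos a\varphi|$ exceeds $R^{2/3}$ with probability at most $2e^{-2R^{1/3}}$ for each $\varphi$. The derivative of this sum is at most $R^2$ in modulus. A union bound over $R^3$ equally spaced angles therefore gives a rounding for which the sum is at most $2R^{2/3}$ in modulus everywhere. For this rounding,

$$
m\le\sum_ak_a\le2m,\qquad-\sum_ak_a\cos a\varphi\le\frac\mu2+2R^{2/3}.
$$

Let $Q=\prod_a(x^a-1)^{k_a}$. It is a multiple of $(x-1)^m$, of degree at most $2mR$. Put $\xi=1-1/R$. For $|z|=1$ we have $|1-z|\le\xi^{-1/2}|1-\xi z|$, so

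$$
\begin{aligned}
\ln|Q(e^{i\theta})|&\le m\ln\frac1\xi-\sum_{l\ge1}\frac{\xi^l}{l}\sum_ak_a\cos(al\theta)\\
&\le O(m/R)+\Big(\frac\mu2+2R^{2/3}\Big)\ln R=(1+o(1))R .
\end{aligned}
$$

The last step uses $\mu/2\sim m/R$ and $\ln R\sim\frac12\ln m$. It follows that $\|Q\|_1\le e^{(1+o(1))R}$.

Let $M=\operatorname{lcm}(1,\dots,R)=e^{(1+o(1))R}$. Then $Q$ divides $(x^M-1)^{2m}$. Put $E=C^{1+\lceil\log_22m\rceil}=m^{O(1)}$. The identity $i\binom Ei=E\binom{E-1}{i-1}$ shows that $C$ divides $\binom Ei$ for $1\le i<2m$. Expanding $x^{ME}$ in powers of $x^M-1$, we find that $Q$ divides $x^{ME}-1$ over $\mathbb Z/C\mathbb Z$. Let $N_0$ be the least multiple of $ME$ that is at least $\|Q\|_1$.

Lemma 1(a) with $s=1$ provides a monic multiple $\tilde Q$ of $Q$, with coefficients $0,\pm1$ and degree $m^{O(1)}$. Divide $x^{N_0}-1$ by $\tilde Q$ over $\mathbb Z/C\mathbb Z$. The remainder is a multiple of $Q$, so

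$$
x^{N_0}-1=\tilde QA+QA'\quad\text{over }\mathbb Z/C\mathbb Z,\qquad\deg A\le N_0,\quad\deg A'<\deg\tilde Q .
$$

Lift $A$ and $A'$ to integer polynomials with coefficients in $[0,C)$, and set $F_{N_0}=(x^{N_0}-1-\tilde QA-QA')/C$. Its degree and norm are at most $m^{O(1)}(N_0+\|Q\|_1)\le N_0m^{O(1)}$. For a multiple $N$ of $N_0$, take $F_N=F_{N_0}\cdot(1+x^{N_0}+\dots+x^{N-N_0})$. ∎

### C. Corrections as ratios of positive words

**Lemma 3.** *Let $f\in\mathbb Z[x]$ with $\deg f,\|f\|_1\le L$, and let $g\in G$. There are positive words $a,a'$ of length at most $Lm^{O(1)}$ with $aa'^{-1}=1+f(x)Y_g$ modulo $\mathcal J^2$.*

*Proof.* Write $f$ as a sum of at most $L$ terms $\pm x^i$. Fix $h\ne I$, and replace the terms one at a time using

$$
x^i\equiv\sum_{s\in S_h}x^{i+ds}-\sum_{s\in S_I\setminus\{0\}}x^{i+ds}.
$$

Earlier replacements have produced fewer than $\ell L$ exponents, and each excludes at most $\ell$ values of $d$. So some $d$ with $1\le d\le\ell^2L$ avoids them all. The result is a congruent polynomial with coefficients $0,\pm1$ and degree at most $Lm^{O(1)}$.

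Let $a$ have the letter $t_g$ at the positions with coefficient $+1$, and $t$ elsewhere. Let $a'$ have the same length, with $t_g$ at the positions with coefficient $-1$. Equation (S1) gives the claim. ∎

The first half of the next proof is the order-doubling idea that Dudík and Schulman used to construct words with equal subsequence counts [15].

**Lemma 4.** *Consider a product of $s$ factors, each a positive word of length at most $L$ or the inverse of one. In $\mathcal A$ it equals $u'u^{-1}$, where $u,u'$ are positive words of length at most $Le^{O(\ln^2m\,\ln2s)}$.*

*Proof.* We first show that positive words $a,a'$ have a short common right multiple. Suppose they agree in degrees below $k$, which is always true for $k=1$. Put $\eta=aa'^{-1}-1$, and let $y$ be conjugation by $a'$. The product of $\ell$ factors with $a$ at the positions in a set $S$, and $a'$ elsewhere, equals

$$
(1+S(y)\eta)\,a'^{\,\ell}
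$$

in degrees below $2k$. Since $(y-1)^m=0$, the choices $S=S_I$ and $S=S_h$, $h\neq I$, give words that agree in degrees below $2k$. The first begins with $a$ and the second with $a'$. After $\lceil\log_2m\rceil$ iterations we obtain positive words $p,p'$ with $ap=a'p'$ in $\mathcal A$. Their lengths are at most $K\max(|a|,|a'|)$, where $K=\ell^{\lceil\log_2m\rceil}=e^{O(\ln^2m)}$.

Two ratios of positive words can now be merged. If $u_1p=u_2'p'$, then

$$
(u_1'u_1^{-1})(u_2'u_2^{-1})=(u_1'p)(u_2p')^{-1}.
$$

This multiplies the maximal length by at most $2K$. Merging the $s$ factors along a binary tree of depth $\lceil\log_2s\rceil$ proves the lemma. ∎

### D. Raising the symmetry by one order

Apply Lemma 2 with $C=|G|(r!)^3$. The word $t^{N_0}$ is $1$-symmetric, as every word is. Since $\ln^3m=o(R(m))$, the Proposition follows from $r-1$ applications of the next lemma.

**Lemma 5.** *Let $1\le j<r$. Let $w$ be a $j$-symmetric positive word whose length $N$ is a positive multiple of $N_0$, with $\ln N=O(R(m))$. Then there is a $(j+1)$-symmetric positive word whose length is a positive multiple of $N$ and is at most $Ne^{O(\ln^3m)}$.*

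*Proof.* We write $[Z_1,\dots,Z_j]$ for a nested Lie bracket, meaning $Z_1$ when $j=1$.

*Step 1: expanding the error in a few brackets.* Modulo $\mathcal J^{j+1}$ we have $w\,g(w)^{-1}=1+\epsilon(w)-g\epsilon(w)$. Hence $\epsilon(w)$ is the average over $g$ of the part of $\log[w\,g(w)^{-1}]$ with exactly $j$ factors $Y$.

By Eq. (S1), $w\,g(w)^{-1}$ is a product of $2N$ factors $\exp(\pm x^iY_h)$ with $0\le i<N$. Each exponent has degree one in $Y$. The part we need is therefore the degree-$j$ term of the Baker–Campbell–Hausdorff series of these factors.

As a polynomial in the $2N$ exponents, this term has at most $(2N)^j$ monomials. Expanding the exponentials and the logarithm shows that their coefficients are $O(1)$, with denominators dividing $(j!)^2$. It is a homogeneous Lie polynomial. By the Dynkin–Specht–Wever theorem [16], it is unchanged when each monomial $Z_1\cdots Z_j$ is replaced by $[Z_1,\dots,Z_j]/j$.

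Finally, expand every $x^i$ by Lemma 1(b), with $n=N$ and $Q=(x-1)^m$. The exponents $\delta$ that appear lie in a set of size $O(m^2\ln N)=m^{O(1)}$. We obtain

$$
C\epsilon(w)=\sum_\beta n_\beta\,\beta,\qquad n_\beta\in\mathbb Z,\quad|n_\beta|=O(N^j), \tag{S3}
$$

where $\beta$ runs over $m^{O(1)}$ brackets $[x^{\delta_1}Y_{g_1},\dots,x^{\delta_j}Y_{g_j}]$.

*Step 2: removing the denominator.* Call a bracket $[f_1Y_{g_1},\dots,f_jY_{g_j}]$ *small* if each $f_i\in\mathbb Z[x]$ has degree and norm at most $Nm^{O(1)}$. Put $b=w^C$. We claim that $\epsilon(b)$ is a sum of $m^{O(1)}$ small brackets.

Write $n_\beta=Cn'_\beta+n''_\beta$ with $0\le n''_\beta<C$. Equations (S2) and (S3) give

$$
\epsilon(b)=\sum_\beta\Big[n'_\beta\sum_{k=0}^{C-1}x^{kN}\beta+n''_\beta\,\beta+n''_\beta\sum_{k=1}^{C-1}\frac{x^{kN}-1}{C}\,\beta\Big]. \tag{S4}
$$

Conjugation acts on all entries of a bracket, so each $x^{kN}\beta$ is small. For the first term, write $n'_\beta=\sum_{i=0}^{j-1}d_iN^i$ with integers $d_i=O(N)$. The factor $d_iN^i$ is absorbed by multiplying $i$ entries by $N$ and one further entry by $d_i$, which keeps the bracket small. The second term is already small. For the third, telescoping and Lemma 2 give

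$$
\frac{x^{kN}-1}{C}[Z_1,\dots,Z_j]=\sum_{i=1}^j\big[x^{kN}Z_1,\dots,x^{kN}Z_{i-1},\,F_{kN}(x)Z_i,\,Z_{i+1},\dots,Z_j\big].
$$

These brackets are small as well, which proves the claim.

*Step 3: realizing the correction.* By Lemma 3, each entry $f_iY_{g_i}$ of a small bracket is the leading term of a word $aa'^{-1}$. The nested group commutator of these $j$ words equals $1$ plus the bracket, modulo $\mathcal J^{j+1}$. Multiplying these commutators over all the brackets gives a word

$$
v=1+\epsilon(b)\pmod{\mathcal J^{j+1}},\qquad|v|=0 .
$$

The word $v$ is $j$-symmetric. Since $\epsilon(b)$ has zero $G$-average, $\epsilon(v)=\epsilon(b)$.

Moreover, $v$ is a product of $m^{O(1)}$ positive words and their inverses, each of length at most $Nm^{O(1)}$. Lemma 4 gives positive words $u,u'$ with $u'=vu$ in $\mathcal A$. Reducing modulo $\mathcal J$ shows that $|u'|=|u|$. After appending the same power of $t$ to both, their common length is $\lambda|b|$, for an integer $1\le\lambda\le e^{O(\ln^3m)}$.

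*Step 4: making $u$ symmetric at the lower orders.* Suppose $u$ is $i$-symmetric with $i<j$. Form a product of $\ell$ factors, with $g(u)$ at the positions in $S_g$ and $b^\lambda$ at all other positions. At order $i$ the word $b$ has no error. By Eq. (S2), the error of the product at order $i$ is

$$
\sum_gS_g(x^{|u|})\,g\epsilon(u)=S_I(x^{|u|})\sum_gg\epsilon(u)=0 .
$$

The product is therefore $(i+1)$-symmetric. It begins with $u$, since $0\in S_I$. Replacing this first factor by $u'$ multiplies the product on the left by $v$. We rename the two products $u$ and $u'$, which multiplies $\lambda$ by $\ell$.

After $j-1$ rounds, $u$ and $u'=vu$ are $j$-symmetric positive words of length $\lambda|b|$, still with $\lambda\le e^{O(\ln^3m)}$. At order $j$, Eq. (S2) gives

$$
\epsilon(u')=\epsilon(u)+\epsilon(b). \tag{S5}
$$

*Step 5: assembling the word.* Apply the tiling lemma with this $\lambda$. For each $\delta\in\Delta$, activate $\kappa+c_\delta$ absorbers of type $(\delta,I)$, and $\kappa$ absorbers of each type $(\delta,h)$ with $h\ne I$. This is possible because $0\le\kappa+c_\delta\le2\kappa$.

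Read the tiles from left to right, and replace a tile of color $g$ by

- $g(b)$ if it is short;
- $g(u)$ if it belongs to an inactive absorber;
- $g(u')$ if it belongs to an active absorber.

The result is a $j$-symmetric positive word $w'$ of length $n|b|\le Ne^{O(\ln^3m)}$.

Let the symbol $x^i[g]$ act on the errors $\epsilon(u)$ and $\epsilon(b)$ as $x^{i|b|}g$. This respects the two relations that define profiles, because $(x^{|b|}-1)^m=0$ and errors have zero $G$-average. By Eqs. (S2) and (S5),

$$
\epsilon(w')=\Pi_1\,\epsilon(u)+\Pi_2\,\epsilon(b).
$$

Here $\Pi_1$ is the profile of all long tiles, and $\Pi_2$ is the profile of the short tiles together with the active absorbers. The tiling lemma gives

$$
\Pi_1=-2\kappa\sum_\delta x^\delta\sum_h[h]=0,
$$

$$
\Pi_2=\sum_\delta x^\delta\Big(c_\delta[I]-c_\delta[I]-\kappa\sum_h[h]\Big)=0 .
$$

Hence $w'$ is $(j+1)$-symmetric. This proves Lemma 5, and with it the Proposition and Theorem 1. ∎
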